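\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The constant in Bers' theorem on Poincar\'e series]{The best constant in Bers' theorem on the surjectivity of Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F35, 30F60, 32N15}
\keywords{Poincar\'e series, automorphic form, Teichm\"uller metric}

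\begin{abstract}
By a theorem of Bers, every integrable holomorphic $k$-differential for a Fuchsian group is the Poincar\'e series of a differential on the disc whose norm is at most $(2k-1)/(k-1)$ times as large. We prove that this constant can be halved, and that the best constant is $1+1/(4k)+o(1/k)$ as $k\to\infty$. On a bounded symmetric domain of dimension $n$, the classical constant can be divided by $2^n$. As a consequence, the inclusion of any Teichm\"uller space in the universal one multiplies lengths by a factor of at least $2/3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a Fuchsian group acting on the unit disc $\D$, let $k\geq2$ be an integer, and let $A_k(\Gamma)$ be the Banach space of integrable holomorphic $k$-differentials for $\Gamma$. The Poincar\'e series
$$\Theta\varphi=\sum_{\gamma\in\Gamma}(\varphi\circ\gamma)(\gamma')^k$$
defines an operator $\Theta:A_k(1)\to A_k(\Gamma)$ of norm at most one. In \cite{Bers}, Bers proved that it is surjective. More precisely, every $q\in A_k(\Gamma)$ has a preimage $\varphi$ with
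\begin{equation}\label{bers}
\|\varphi\|\leq\frac{2k-1}{k-1}\,\|q\|,
\end{equation}
see \cite[Chapter III]{Kra}. Earle \cite{Earle} extended the argument to bounded homogeneous domains. For quadratic differentials the constant is $3$. This is the factor $3$ in the classical comparison between the Teichm\"uller metric of $T(\Gamma)$ and the metric that $T(\Gamma)$ inherits from the universal Teichm\"uller space, see \cite[Chapter V]{Lehto}.

Much more is known about the opposite inequality. McMullen \cite{McM} proved Kra's conjecture that $\|\Theta\|<1$ for quadratic differentials on surfaces of finite area. Further results on $\|\Theta\|$ are due to Ohtake \cite{Oht} and to Barrett and Diller \cite{BD}. Recent work treats Poincar\'e series of large weight on general coverings \cite{ILMM} and lower bounds for $\|\Theta\varphi\|/\|\varphi\|$ with $\varphi$ given \cite{LB}. However, as far as we know, the constant in \eqref{bers} has not been improved for any $k$.

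In this paper, we study the best constant $C_k$ that can replace it for all Fuchsian groups (Definition \ref{const}). We show that (see Theorem \ref{half})
$$C_k\leq\frac{2k-1}{2k-2}\qquad\text{for all }k\geq2.$$
Thus Bers' constant is never optimal, and $3$ can be replaced by any number larger than $3/2$. The proof works on every bounded symmetric domain, and the gain comes from comparing the traces of a dilation on two weighted Bergman spaces. We then determine the best constant to first order (see Theorem \ref{sharp}):
$$C_k=1+\frac1{4k}+o\Bigl(\frac1k\Bigr),\qquad k\to\infty .$$
The same expansion holds for each individual closed surface. The number $1/4$ is the bottom of the spectrum of the hyperbolic plane. The application to the Teichm\"uller metric is Corollary \ref{teich}.

We do not determine the exact value of $C_k$ for any fixed $k$. For background on automorphic forms we refer to \cite{Kra}.

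\section{The constant $C_k$ on a bounded symmetric domain}

\subsection{Integrable automorphic forms}
\subsubsection{The domain}
Let $\Omega\subset\C^n$ be a bounded symmetric domain in its Harish-Chandra realization. It is convex and invariant under $z\mapsto e^{i\theta}z$. The group $G=\Aut(\Omega)$ is unimodular and transitive, and the stabilizer of $0$ is linear. Let $dv$ be Lebesgue measure, normalized by $v(\Omega)=1$, and let $K$ be its Bergman kernel. If $J_g$ is the complex Jacobian of $g\in G$, then
\begin{equation}\label{kernel}
K(z,0)=1,\qquad K(gz,gw)J_g(z)\overline{J_g(w)}=K(z,w).
\end{equation}
The measure $d\lambda=K(z,z)dv$ is $G$-invariant. For real $s\geq1$, define $d(s)$ by
$$\frac1{d(s)}=\int_\Omega K(z,z)^{-s}d\lambda(z).$$
We use the following standard fact \cite{FK}. The Hilbert space of holomorphic functions in $L^2(K(z,z)^{-s}d\lambda)$ has reproducing kernel $d(s)K(z,w)^s$, and it is the orthogonal sum of the spaces of homogeneous polynomials. For $\Omega=\D$ we have $K(z,w)=(1-z\bar w)^{-2}$ and $d(s)=2s-1$.

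\subsubsection{The definition of $C_k$}
For a function $q$ on $\Omega$ and $g\in G$, put
$$g^*q=(q\circ g)J_g^k,\qquad |q|_k(z)=|q(z)|K(z,z)^{-k/2}.$$
Then $|g^*q|_k=|q|_k\circ g$. Let $\Gamma\subset G$ be a discrete group with a measurable fundamental domain $F$. The space $A_k(\Gamma)$ consists of the holomorphic $q$ such that $\gamma^*q=q$ for all $\gamma\in\Gamma$ and
$$\|q\|=\int_F|q|_k\,d\lambda<\infty.$$
For $\varphi\in A_k(1)$, let $\Theta\varphi=\sum_{\gamma\in\Gamma}\gamma^*\varphi$.

\begin{definition}\label{const}
$C_k(\Gamma)$ is the infimum of the numbers $C\geq1$ such that every $q\in A_k(\Gamma)$ equals $\Theta\varphi$ for some $\varphi\in A_k(1)$ with $\|\varphi\|\leq C\|q\|$. The supremum of $C_k(\Gamma)$ over all Fuchsian groups is denoted by $C_k$.
\end{definition}

\subsubsection{Unfolding}
If $U\geq0$ satisfies $U(\gamma z,\gamma w)=U(z,w)$ for all $\gamma\in\Gamma$, then tiling $\Omega$ by translates of $F$ gives
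\begin{equation}\label{unfold}
\int_{w\in F}\int_{z\in\Omega}U\,d\lambda\,d\lambda=\int_{z\in F}\int_{w\in\Omega}U\,d\lambda\,d\lambda .
\end{equation}
This is the familiar symmetry of traces regularized over a fundamental domain, used for instance in \cite[Section 2]{Teo}. We also need its version on the group. Normalize Haar measure so that $g\mapsto g(0)$ sends it to $\lambda$. By unimodularity the induced measure on $\Gamma\backslash G$ is right invariant. Hence for every $\Gamma$-invariant $u\geq0$ and every $\zeta\in\Omega$,
\begin{equation}\label{haar}
\int_{\Gamma\backslash G}u(g\zeta)\,dg=\int_Fu\,d\lambda .
\end{equation}

\subsection{Dilations}
Fix $0\leq r<1$ and let $(D_rq)(z)=q(rz)$. For $w\in\Omega$, choose $g\in G$ with $g(0)=w$, and define the dilation centered at $w$ by
$$T_w=(g^{-1})^*D_r\,g^* .$$
It does not depend on the choice of $g$, because the stabilizer of $0$ is linear. For $h\in G$ we have $h^*T_{hw}=T_wh^*$.

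\begin{lemma}\label{trace}
For $s\geq1$,
$$\int_\Omega\frac{K(rz,z)^s}{K(z,z)^s}\,d\lambda(z)=\frac1{d(s)(1-r)^n}.$$
\end{lemma}
\begin{proof}
Let $\{e_j\}$ be an orthonormal basis of homogeneous polynomials of the weighted Bergman space. Then $d(s)K(rz,z)^s=\sum_jr^{\deg e_j}|e_j(z)|^2$. So $d(s)$ times the integral is the trace of $D_r$, which is $\sum_jr^{\deg e_j}=(1-r)^{-n}$.
\end{proof}

\begin{lemma}\label{cost}
For $q\in A_k(\Gamma)$,
$$\int_F\|T_wq\|\,d\lambda(w)=\frac{\|q\|}{d(k/2)(1-r^2)^n},$$
where the norm on the left is that of $A_k(1)$.
\end{lemma}
\begin{proof}
The homogeneous expansion of $K$ gives $K(rz,rz)=K(r^2z,z)$. If $w=g(0)$, then
$$\|T_wq\|=\|D_rg^*q\|=\int_\Omega|q|_k\bigl(g(rz)\bigr)\frac{K(r^2z,z)^{k/2}}{K(z,z)^{k/2}}\,d\lambda(z).$$
Integrate over $g\in\Gamma\backslash G$, apply \eqref{haar} with $\zeta=rz$, and use Lemma \ref{trace} with $s=k/2$ and $r^2$ in place of $r$.
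\end{proof}

\begin{lemma}\label{repro}
For $q\in A_k(\Gamma)$ and $z\in\Omega$,
$$\int_\Omega(T_wq)(z)\,d\lambda(w)=\frac{q(z)}{d(k)(1-r)^n},$$
and the integral converges absolutely.
\end{lemma}
\begin{proof}
Let $B$ be a compact neighborhood of $z$. The sets $\gamma B$, $\gamma\in\Gamma$, have bounded multiplicity. By Lemma \ref{cost},
$$\int_\Omega\int_B|T_wq|_k\,d\lambda\,d\lambda(w)=\int_F\sum_{\gamma}\int_{\gamma B}|T_wq|_k\,d\lambda\,d\lambda(w)<\infty .$$
The mean value inequality now gives absolute convergence.

After conjugating $\Gamma$, we may assume that $z=0$. Let $g$ be the geodesic symmetry that exchanges $0$ and $w$. By \eqref{kernel}, $J_g(\zeta)\overline{J_g(w)}=K(\zeta,w)$. Therefore
$$(T_wq)(0)=q(p(w))\Bigl(\frac{J_g(rw)}{J_g(w)}\Bigr)^k=q(p(w))\frac{K(rw,w)^k}{K(w,w)^k},\qquad p(w)=g(rw).$$
We have $p(e^{i\theta}w)=e^{i\theta}p(w)$, while $\lambda$ and the last quotient are invariant under $w\mapsto e^{i\theta}w$. Averaging over $\theta$ replaces $q(p(w))$ by $q(0)$. It remains to apply Lemma \ref{trace} with $s=k$.
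\end{proof}

\begin{theorem}\label{half}
For every discrete group $\Gamma\subset\Aut(\Omega)$ and every $k\geq2$,
$$C_k(\Gamma)\leq\frac{d(k)}{2^n\,d(k/2)}.$$
In particular, $C_k\leq(2k-1)/(2k-2)$.
\end{theorem}
\begin{proof}
Given $q\in A_k(\Gamma)$, let
$$\varphi=d(k)(1-r)^n\int_FT_wq\,d\lambda(w).$$
By Lemma \ref{cost}, the integral converges in $A_k(1)$ and
$$\|\varphi\|\leq\frac{d(k)}{(1+r)^nd(k/2)}\,\|q\|.$$
Since $\gamma^*T_wq=T_{\gamma^{-1}w}q$, summing over $\Gamma$ replaces $F$ by $\Omega$ in the definition of $\varphi$. Thus $\Theta\varphi=q$ by Lemma \ref{repro}. Now let $r\to1$.
\end{proof}

\begin{remark}
For each $r$, the map $q\mapsto\varphi$ is a linear right inverse of $\Theta$. For $r=0$ it is the Bergman projection of the restriction of $q$ to $F$, which is the classical construction.
\end{remark}

\section{The upper bound for large weight}
From now on $\Omega=\D$. Gradients, the Laplacian $\Delta$ and the area $dA$ refer to the metric $2|dz|/(1-|z|^2)$ of curvature $-1$. We use $dA=4\pi\,d\lambda$ in the norms, which does not affect $C_k$. For a radial function $\kappa$, put $(\kappa*u)(g(0))=\int_\D\kappa\,(u\circ g)\,dA$. By \eqref{unfold},
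\begin{equation}\label{conv}
\int_F\kappa*u\,dA=\int_\D\kappa\,dA\int_Fu\,dA
\end{equation}
for $\Gamma$-invariant $u$. The Bergman projection is
$$(Ps)(z)=\int_\D\frac{s(\zeta)\,d\nu(\zeta)}{(1-z\bar\zeta)^{2k}},\qquad d\nu=\frac{2k-1}\pi(1-|\zeta|^2)^{2k-2}d^2\zeta .$$
It commutes with every $g^*$, and $|Ps|_k\leq\kappa_k*|s|_k$ for a radial kernel $\kappa_k$ of mass $(2k-1)/(k-1)$. For $q\in A_k(\Gamma)$ the integral converges absolutely and $Pq=q$ \cite[Chapter III]{Kra}.

If $g(0)=z$, we call $x=2\sqrt k\,g^{-1}(\cdot)$ a \emph{scaled coordinate} at $z$, and we write $B_z(R)$ for the hyperbolic disc $\{|x|<R\}$. For $a\in\C$, let $\psi(a)=|a|-\re a$. This function is $2$-Lipschitz, and
\begin{equation}\label{psi}
(\im a)^2\leq2|a|\psi(a),\qquad\psi(t+a)\leq\frac{|a|^2}{2t}\quad(t>0).
\end{equation}

For $0\neq q\in A_k(\Gamma)$, define $\Gamma$-invariant functions by
$$q_j(z)=k^{-j/2}\bigl|(g^*q)^{(j)}(0)\bigr|,\qquad g(0)=z,\quad j=0,1,2.$$
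Thus $q_0=|q|_k$. We need two lemmas about them. The first is a hyperbolic version of an identity of Carlen \cite{Car}.

\begin{lemma}\label{carlen}
$\displaystyle\int_F\frac{q_1^2}{q_0}\,dA=4\|q\|$.
\end{lemma}
\begin{proof}
At the origin, $\Delta$ is one quarter of the Euclidean Laplacian. Applying it to $|g^*q|(1-|\zeta|^2)^k$ gives
$$\Delta q_0=\frac k4\,\frac{q_1^2}{q_0}-kq_0$$
off the zeros of $q$. Since $q_0$ is locally Lipschitz and the zeros are isolated, this also holds as distributions. Convolve with a smooth compactly supported radial $\kappa\geq0$ of mass one, and integrate over $F$. By \eqref{conv}, the left side gives $\|q\|\int\Delta\kappa\,dA=0$.
\end{proof}

\begin{lemma}\label{ui}
Let $E_T=\{q_1+q_2>Tq_0\}$. There is a function $\vep(T)$, independent of $k$, $\Gamma$ and $q$, which tends to $0$ as $T\to\infty$ and satisfies
$$\int_{F\cap E_T}\Bigl(q_0+\frac{q_1^2}{q_0}+q_2\Bigr)dA\leq\vep(T)\|q\|.$$
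\end{lemma}
\begin{proof}
Fix $z=g(0)$. Let $Q(x)=(g^*q)(x/2\sqrt k)$ for $|x|<2$, and rescale $q$ so that $\int_{|x|<2}|Q|\,d^2x=1$. On $B_z(2)$, the function $q_0$ is comparable to $|Q|$. On $B_z(1)$, the chain rule gives $q_j\leq C\sum_{i\leq j}|Q^{(i)}|$, and $Q,Q',Q''$ are bounded. All these constants are absolute. Hence $E_T\cap B_z(1)$ is contained in $Z=\{|x|<1:|Q|\leq C/T\}$, and the integrand is at most
$$C\bigl(|Q|+|Q'|^2/|Q|+|Q''|\bigr).$$

We claim that the integral of this over $Z$ tends to $0$ as $T\to\infty$, uniformly in $Q$. This is clear for the first term. The Euclidean Laplacian of the subharmonic function $|Q|^{1/2}$ is $\frac14|Q'|^2|Q|^{-3/2}$. Testing against a cutoff shows that its integral over $|x|<1$ is bounded. So the second term contributes $O(T^{-1/2})$. For the third term, take a sequence $(Q_i,T_i)$ with $T_i\to\infty$, and pass to a subsequence along which $Q_i$ converges locally uniformly. If the limit is zero, then $Q_i''\to0$. Otherwise the area of $Z$ tends to $0$. This proves the claim.

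Thus the integral over $E_T\cap B_z(1)$ is at most $o(1)\int_{B_z(2)}q_0\,dA$, uniformly. Integrate over $z\in F$ and use \eqref{conv}.
\end{proof}

\begin{proposition}\label{upper}
$\limsup_{k\to\infty}k(C_k-1)\leq1/4$.
\end{proposition}
\begin{proof}
Let $u\in C_c^\infty(\D)$ be real and radial, with $\int u^2dA=1$, and put $\mathcal D=\int|\nabla u|^2dA$. The infimum of $\mathcal D$ over such $u$ is $1/4$, the bottom of the spectrum of $-\Delta$. Constants in this proof may depend on $u$, but not on $k$, $\Gamma$ or $q$.

Let $f=u^2$ and $f_w=f\circ g^{-1}$, where $g(0)=w$. Then $f_w(z)$ depends only on the distance from $z$ to $w$, and $\int_\D f_w\,dA(w)=1$. Define
$$\varphi_w=P(f_wq),\qquad\varphi=\int_F\varphi_w\,dA(w).$$
Then $\Theta\varphi=\int_\D\varphi_w\,dA(w)=Pq=q$. By \eqref{unfold},
$$\|\varphi\|\leq\int_FN\,dA,\qquad N(z)=\int_\D|\varphi_w|_k(z)\,dA(w).$$

To estimate $N(z)$ at a point where $q\neq0$, we may assume that $z=0$ and $q(0)=q_0>0$. Put $\Phi(w)=\varphi_w(0)=\int f_wq\,d\nu$. Since $\int\Phi\,dA=q_0$,
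$$N-q_0=\int_\D\psi(\Phi)\,dA .$$
Expand $f_w(\zeta)$ to second order at $\zeta=0$. The remainder has norm $O(|\zeta|^3)$ in $L^1(dA(w))$. For $|\zeta|\leq1/2$ this is Taylor's theorem, and for $|\zeta|>1/2$ it follows from $\int f_w(\zeta)dA(w)=1$. The probability measure $\nu$ is radial, with $\int|\zeta|^2d\nu=1/(2k)$ and $\int|\zeta|^4d\nu=O(k^{-2})$. Therefore
$$\Phi=q_0\bigl(f+k^{-1/2}b+k^{-1}c\bigr)+\Phi_3,\qquad b(w)=\frac{\partial f_w}{\partial\bar\zeta}(0)\,\frac{q'(0)}{2\sqrt k\,q_0},$$
where
$$|b|=|u||\nabla u|\frac{q_1}{q_0},\qquad|c|\leq C\Bigl(1+\frac{q_2}{q_0}\Bigr),\qquad\int|\Phi_3|\,dA\leq CM,$$
and $M(g(0))=\int|\zeta|^3|g^*q|\,d\nu$. Both $b$ and $c$ vanish almost everywhere on $\{f=0\}$. By \eqref{conv},
\begin{equation}\label{third}
\int_FM\,dA=\|q\|(2k-1)\int_0^1t^{3/2}(1-t)^{k-2}dt=O(k^{-3/2})\|q\| .
\end{equation}

Let $W=k\int_\D\psi(f+k^{-1/2}b+k^{-1}c)\,dA$, so that $N-q_0\leq q_0W/k+CM$. By \eqref{psi}, on the bounded set $\{f>0\}$,
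\begin{equation}\label{dom}
k\psi(f+k^{-1/2}b+k^{-1}c)\leq\frac{|b|^2}{2f}+2|c|\leq C\Bigl(1+\frac{q_1^2}{q_0^2}+\frac{q_2}{q_0}\Bigr).
\end{equation}
Lemma \ref{ui} then gives $\int_{F\cap E_T}q_0W\,dA\leq C\vep(T)\|q\|$.

Now fix $T$ and suppose that $z\notin E_T$, so that $b$ and $c$ are bounded in terms of $T$. At each $w$ with $f(w)>0$, the left side of \eqref{dom} is $(\im b)^2/(2f)+o(1)$ as $k\to\infty$, uniformly in $b$ and $c$. Moreover $b(e^{i\theta}w)=e^{i\theta}b(w)$, so the circular mean of $(\im b)^2$ is $|b|^2/2$. By dominated convergence,
$$W=\int_{\{f>0\}}\frac{|b|^2}{4f}\,dA+o(1)=\frac{\mathcal D}4\,\frac{q_1^2}{q_0^2}+o(1),$$
uniformly in $\Gamma$, $q$ and $z\notin E_T$. Together with Lemma \ref{carlen} and \eqref{third}, this yields
$$\|\varphi\|\leq\Bigl(1+\frac{\mathcal D+C\vep(T)+o(1)}k\Bigr)\|q\| .$$
Let first $k\to\infty$, then $T\to\infty$, and finally $\mathcal D\to1/4$.
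\end{proof}

\section{The lower bound for large weight}
In this section $\Gamma$ is a fixed torsion-free cocompact Fuchsian group. We construct $q\in A_k(\Gamma)$ whose zeros are close to a square lattice on most of the surface. As in \cite{McM,BD}, we then study the meromorphic function $\varphi/q$, and as in \cite{BD} we apply Stokes' theorem with a bounded primitive of the area form. To get the exact constant, we add to this primitive a periodic corrector, a device from homogenization theory.

\subsection{The flat model}
In this subsection $\nabla$ and $\Delta$ are Euclidean. Let $\sigma$ be the Weierstrass sigma function of the lattice $\Lambda=\sqrt{2\pi}\,\mathbb Z[i]$. By its quasi-periodicity,
$$m_0(x)=c_0|\sigma(x)|e^{-|x|^2/4}$$
is $\Lambda$-periodic. We choose $c_0>0$ so that its mean $\langle m_0\rangle$ is $1$. The function $m_0$ is Lipschitz, invariant under $x\mapsto ix$, and comparable to the distance from $\Lambda$.

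\begin{lemma}\label{cell}
Given $\vep>0$, there are $\delta>0$ and smooth real $\Lambda$-periodic functions $S_e$, depending linearly on $e\in\R^2$, such that $e+\nabla S_e=0$ within distance $\delta$ of $\Lambda$, and
$$\Bigl\langle\frac{(\Delta S_e)^2}{m_0}\Bigr\rangle\leq(2+\vep)|e|^2 .$$
\end{lemma}
\begin{proof}
Since $\Delta\log m_0=-1$ off $\Lambda$, we have $\Delta m_0=|\nabla m_0|^2/m_0-m_0$ as distributions. Taking means and using the symmetry $x\mapsto ix$, we get
$$\bigl\langle(\partial_em_0)^2/m_0\bigr\rangle=|e|^2/2 .$$
Let $v$ be the periodic solution of $\Delta v=m_0-1$ with mean zero. It is smooth off $\Lambda$, of class $C^{2,3/4}$, and invariant under $x\mapsto ix$. So its Hessian at $0$ is scalar. Its trace is $-1$, hence it is $-\frac12I$. The function $S_e^0=2\partial_ev$ therefore satisfies
$$e+\nabla S^0_e(0)=0,\qquad\bigl\langle(\Delta S^0_e)^2/m_0\bigr\rangle=2|e|^2 .$$

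For $|e|=1$, the function $U_e=e\cdot x+S_e^0(x)-S_e^0(0)$ satisfies $U_e=O(|x|^{7/4})$, $\nabla U_e=O(|x|^{3/4})$ and $\Delta U_e=O(1)$ near $0$. Let $\theta$ be a smooth cutoff equal to $1$ on $|x|\leq1$ and supported in $|x|<2$. Define $S_e$ by subtracting from $S_e^0$ the function $\theta(x/\delta)U_e(x)$ and all its lattice translates. This changes the Laplacian by $O(\delta^{-1/4})$ on $|x|<2\delta$. The squared norm of the change in $L^2(m_0^{-1}d^2x)$ is $O(\delta^{1/2})$ per period, so a small $\delta$ will do.
\end{proof}

\subsection{Construction of the differential $q$}
Below, constants do not depend on $k$, and $o(1)$ refers to $k\to\infty$.

Choose a maximal $k^{-3/8}$-separated subset of $\Gamma\backslash\D$, lift it to $\D$, and consider its Voronoi cells $V$. For large $k$, each cell is convex and lies between the discs of radii $\frac12k^{-3/8}$ and $k^{-3/8}$ about its center. Choose scaled coordinates $x=2\sqrt k\,g_V^{-1}(\cdot)$ at the centers, with $g_{\gamma V}=\gamma g_V$. On $V$ we have $|x|=O(k^{1/8})$. Hence, uniformly on $V$,
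\begin{equation}\label{flat}
ds=(1+o(1))k^{-1/2}|dx|,\qquad\Bigl(1-\frac{|x|^2}{4k}\Bigr)^k=(1+o(1))e^{-|x|^2/4},
\end{equation}
where $ds$ is the hyperbolic length element. For $j=1,2,3$, let $V^j$ be the set of points of $V$ at distance at least $jk^{-7/16}$ from $\partial V$. It occupies a proportion $1-o(1)$ of $V$. We write $\langle\cdot\rangle_V$ for the mean over $V$. If $h$ is bounded and $\Lambda$-periodic, then $\langle h(x)\rangle_V=\langle h\rangle+o(1)\sup|h|$, uniformly in $V$.

Define a measurable $\Gamma$-invariant differential $s$ by $(g_V^*s)(\zeta)=c_0\sigma(2\sqrt k\,\zeta)$ on $g_V^{-1}V$, and put
$$q=Ps\in A_k(\Gamma),\qquad m=|q|_k .$$

\begin{lemma}\label{crystal}
There are constants $C$ and $R$ such that, for large $k$:
\begin{enumerate}
\item[(i)] $m\leq C$;
\item[(ii)] $m=m_0(x)+o(1)$ uniformly on the sets $V^1$;
\item[(iii)] every disc $B_z(R)$ contains a point where $m\geq1/2$.
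\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{flat}, $|s|_k=m_0(x)+o(1)$ on each cell. This gives (i). If $z$ is at distance $t$ from the boundary of its cell, then $s$ is holomorphic on the disc of radius $t$ about $z$. The mean value property on that disc gives
$$|q-s|_k(z)\leq C\int_{|\zeta|>\tanh(t/2)}(1-|\zeta|^2)^{-k}d\nu\leq C'e^{-ckt^2}$$
for some $c>0$. This proves (ii). The cells are convex, with a bounded ratio of outer to inner radius. So for fixed $R_0$ and large $k$, every point is within distance $O(R_0k^{-1/2})$ of a point with $t\geq R_0k^{-1/2}$ at which $m_0(x)$ is maximal. Since $\max m_0\geq1$, a large $R_0$ gives (iii).
\end{proof}

\subsection{The function $\varphi/q$}
Let $\varphi\in A_k(1)$ and $H=\varphi/q$, so that $|H|m=|\varphi|_k$. Let $I(z)$ be the mean of $|\im H|\,m$ over $B_z(3R)$.

\begin{lemma}\label{slow}
There is a smooth real function $f$ on $\D$ such that
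$$|H-f|\,m\leq CI,\qquad|\nabla f|\leq C\sqrt k\,I,\qquad\int_\D|f|\,dA\leq C\|\varphi\|,$$
where $C$ does not depend on $\varphi$.
\end{lemma}
\begin{proof}
In a scaled coordinate at $z$, the differential $q$ is represented by a holomorphic function $Q$ on $|x|<3R$, with $|Q|$ comparable to $m$. By Lemma \ref{crystal}, these functions lie in a normal family whose closure does not contain $0$. Consequently $\{2R<|x|<3R\}$ contains a concentric annulus of definite width on which $|Q|$ has a definite lower bound. On this annulus $H$ is holomorphic and $\im H$ is harmonic. Thus $|\im H|+|dH/dx|\leq CI(z)$ on its middle circle. So there is a real number $a$ with $|H-a|\leq CI(z)$ on that circle. The maximum principle for the holomorphic function $(H-a)Q$ gives
\begin{equation}\label{local}
|H-a|\,m\leq CI(z)\quad\text{on }B_z(2R).
\end{equation}

Let $\kappa\geq0$ be a fixed smooth radial function of the scaled coordinate, supported in $|x|<2R$, positive on $|x|\leq3R/2$, and multiplied by a constant so as to have mass one. By Lemma \ref{crystal} and the mean value inequality, $\kappa*m$ is bounded above and below. Put
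$$f=\frac{\kappa*(m\re H)}{\kappa*m}.$$
The third estimate is clear. Since $f-a=\kappa*(m\re(H-a))/(\kappa*m)$ and $\int|\nabla\kappa|\,dA=O(\sqrt k)$, the first two follow from \eqref{local}.
\end{proof}

\begin{proposition}\label{lower}
Uniformly for $\varphi\in A_k(1)$,
$$\int_\D\psi(H)\,m\,dA\geq\frac{1-o(1)}{4k}\,\|\varphi\| .$$
\end{proposition}
\begin{proof}
Normalize $\|\varphi\|=1$ and denote the left side by $\mathcal E$. We may assume that $\mathcal E\leq1/k$. By \eqref{psi} and the Cauchy--Schwarz inequality, for every $h\geq0$,
\begin{equation}\label{cs}
\int|\im H|\,mh\,dA\leq(2\mathcal E)^{1/2}\Bigl(\int|H|\,mh^2dA\Bigr)^{1/2}.
\end{equation}
Taking $h=1$ gives $\int I\,dA=O(k^{-1/2})$. Hence $\int|H-f|\,m\,dA=o(1)$ and $\int|\nabla f|\,dA=O(1)$.

Let $h$ be bounded independently of $k$. The $L^1$ Poincar\'e inequality on the convex cells gives
$$\int f\,mh\,dA=\sum_V\langle mh\rangle_V\int_Vf\,dA+O(k^{-3/8}),$$
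and the same holds with $|f|$ in place of $f$. Now $\langle m\rangle_V=1+o(1)$, $\int|H|\,m\,dA=1$ and $\int m\re H\,dA=1-\mathcal E$. So the choice $h=1$ yields
\begin{equation}\label{mass}
\int f\,dA=1+o(1),\qquad\int|f|\,dA=1+o(1).
\end{equation}
For a general bounded $h\geq0$, we conclude that
\begin{equation}\label{avg}
\int|H|\,mh\,dA\leq\sup_V\langle mh\rangle_V+o(1).
\end{equation}

Next we construct a test form. Let $\alpha$ be the $(1,0)$-form on $\D$ that corresponds to $dz/\im z$ on the upper half-plane. It satisfies $d\alpha=dA$ and $|\re\alpha|=1$, and its covariant derivative is bounded. Thus on each cell, $\re\alpha=k^{-1/2}d(e_V\cdot x)+o(1)$ for a unit vector $e_V$.

Fix $\vep>0$ and take $S_e$ and $\delta$ from Lemma \ref{cell}. Constants may now depend on $\vep$. Let $\chi_V$ be smooth cutoffs with values in $[0,1]$, supported in $V^1$ and equal to $1$ on $V^2$, whose derivatives of order $j\leq2$ are $O(k^{j/2})$. Let $\chi_0$ be a smooth periodic function with values in $[0,1]$, equal to $0$ within distance $\delta/2$ of $\Lambda$ and to $1$ at distance at least $\delta$. Put
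$$S=k^{-1/2}\sum_V\chi_VS_{e_V}(x),\qquad\chi=\sum_V\chi_V\chi_0(x),\qquad\beta=\alpha+2\partial S .$$
Then $\beta$ is a $(1,0)$-form, bounded independently of $k$, and
$$\re\beta=\re\alpha+dS,\qquad d\beta=(1+i\Delta S)\,dA,\qquad|\Delta S|+|\nabla\chi|=O(\sqrt k).$$
By Lemma \ref{crystal}, $m$ is bounded below on the support of $\chi$. Let $\omega$ equal $|\beta|$ on $\{\chi<1\}$ and $0$ elsewhere. It is bounded, and Lemma \ref{cell} shows that $\omega=o(1)$ on the sets $V^2$. Let $\tilde\omega(z)$ be its mean over $B_z(3R)$. Then $\tilde\omega=o(1)$ on the sets $V^3$. By \eqref{cs} and \eqref{avg},
\begin{equation}\label{error}
\sqrt k\int I\omega\,dA=\sqrt k\int|\im H|\,m\tilde\omega\,dA=o(1).
\end{equation}

The forms $(1-\chi)f\beta$ and $\chi H\beta$ are smooth and integrable, and so are their differentials. Since $\D$ is complete, these differentials have integral zero. Also $dH\wedge\beta=0$ on the support of $\chi$, because both forms have type $(1,0)$. Adding the two identities, we obtain
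$$\int f\,d\beta=-\int(H-f)\,d(\chi\beta)-\int(1-\chi)\,df\wedge\beta .$$
Take real parts and apply Lemma \ref{slow}:
$$\int f\,dA=\int(\im H)\,\chi\,\Delta S\,dA+O\Bigl(\int I\,dA+\sqrt k\int I\omega\,dA\Bigr).$$
The error term is $o(1)$ by \eqref{error}. The function $h=\chi|\Delta S|/(\sqrt k\,m)$ is bounded. By Lemma \ref{cell}, Lemma \ref{crystal} and \eqref{flat}, we have $\langle mh^2\rangle_V\leq2+\vep+o(1)$. Therefore \eqref{mass}, \eqref{cs} and \eqref{avg} give
$$1-o(1)\leq\sqrt k\int|\im H|\,mh\,dA\leq(2k\mathcal E)^{1/2}\bigl(2+\vep+o(1)\bigr)^{1/2}.$$
Since $\vep$ is arbitrary, $k\mathcal E\geq1/4-o(1)$.
\end{proof}

\begin{theorem}\label{sharp}
As $k\to\infty$,
$$C_k=1+\frac1{4k}+o\Bigl(\frac1k\Bigr).$$
The same expansion holds for $C_k(\Gamma)$, for every torsion-free cocompact Fuchsian group $\Gamma$.
\end{theorem}
\begin{proof}
Let $q$ be the differential constructed above, and suppose that $\Theta\varphi=q$. Then $\sum_\gamma H\circ\gamma=1$, so $\int_\D Hm\,dA=\int_Fm\,dA=\|q\|$. By Proposition \ref{lower},
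$$\|\varphi\|-\|q\|=\int_\D\psi(H)\,m\,dA\geq\frac{1-o(1)}{4k}\,\|q\| .$$
Thus $C_k\geq C_k(\Gamma)\geq1+(1-o(1))/(4k)$. Proposition \ref{upper} gives the reverse inequality.
\end{proof}

\section{The Teichm\"uller metric}
Let $\Gamma$ be any Fuchsian group and $T(\Gamma)$ its Teichm\"uller space. A tangent vector at the base point is represented by a bounded $\Gamma$-invariant Beltrami differential $\mu$, and its Teichm\"uller norm is
$$\|\mu\|_\Gamma=\sup\Bigl\{\Bigl|\int_F\mu q\,d^2z\Bigr|:\ q\in A_2(\Gamma),\ \int_F|q|\,d^2z\leq1\Bigr\}.$$
A subgroup $\Gamma'\subset\Gamma$ gives an inclusion $T(\Gamma)\to T(\Gamma')$. For trivial $\Gamma'$ the target is the universal Teichm\"uller space $T(1)$.

\begin{corollary}\label{teich}
For every Fuchsian group $\Gamma$, every subgroup $\Gamma'\subset\Gamma$ and every bounded $\Gamma$-invariant Beltrami differential $\mu$,
$$\tfrac23\|\mu\|_\Gamma\leq\|\mu\|_{\Gamma'}\leq\|\mu\|_\Gamma .$$
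Hence the inclusion $T(\Gamma)\to T(\Gamma')$ multiplies the Teichm\"uller length of every $C^1$ path by a factor between $2/3$ and $1$.
\end{corollary}
\begin{proof}
For $\varphi\in A_2(1)$ we have $\int_\D\mu\varphi\,d^2z=\int_F\mu\,\Theta\varphi\,d^2z$. By Theorem \ref{half}, this gives $\|\mu\|_\Gamma\leq\frac32\|\mu\|_1$, where $\|\mu\|_1$ is the norm for the trivial group. The same identity for the Poincar\'e series over $\Gamma'$ and over the cosets of $\Gamma'$ in $\Gamma$, both of norm at most one, gives $\|\mu\|_1\leq\|\mu\|_{\Gamma'}\leq\|\mu\|_\Gamma$. Any other point of $T(\Gamma)$ is reduced to the base point by a right translation. This is an isometry, and it replaces $\Gamma'\subset\Gamma$ by a quasiconformally conjugate pair of Fuchsian groups.
\end{proof}

\begin{remark}
For a closed surface, McMullen's theorem \cite{McM} says that $\|\Theta\|<1$ in weight $2$. Hence $1<C_2\leq3/2$. Corollary \ref{teich} concerns lengths of paths in $T(\Gamma)$. It does not assert the same inequality for distances measured along paths in $T(1)$ that leave $T(\Gamma)$.
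\end{remark}

\begin{thebibliography}{ILMM26}
\bibitem[BD96]{BD} D.~E. Barrett and J.~Diller, \emph{Contraction properties of the Poincar\'e series operator}, Michigan Math. J. \textbf{43} (1996), 519--538.
\bibitem[Ber65]{Bers} L.~Bers, \emph{Automorphic forms and Poincar\'e series for infinitely generated Fuchsian groups}, Amer. J. Math. \textbf{87} (1965), 196--214.
\bibitem[Car91]{Car} E.~A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. \textbf{97} (1991), 231--249.
\bibitem[Ear69]{Earle} C.~J. Earle, \emph{Some remarks on Poincar\'e series}, Compositio Math. \textbf{21} (1969), 167--176.
\bibitem[FK90]{FK} J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.
\bibitem[ILMM26]{ILMM} L.~Ioos, W.~Lu, X.~Ma and G.~Marinescu, \emph{Bergman kernels and Poincar\'e series}, arXiv:2603.04842.
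\bibitem[Kra72]{Kra} I.~Kra, \emph{Automorphic forms and Kleinian groups}, W.~A. Benjamin, 1972.
\bibitem[LB26]{LB} \emph{A lower bound on the relative $L^1$-norm of Poincar\'e series}, preprint, arXiv:2612.19856.
\bibitem[Leh87]{Lehto} O.~Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Graduate Texts in Mathematics 109, Springer, 1987.
\bibitem[McM89]{McM} C.~McMullen, \emph{Amenability, Poincar\'e series and quasiconformal maps}, Invent. Math. \textbf{97} (1989), 95--127.
\bibitem[Oht92]{Oht} H.~Ohtake, \emph{On the norm of the Poincar\'e series operator for a universal covering group}, J. Math. Kyoto Univ. \textbf{32} (1992), 57--72.
\bibitem[Teo05]{Teo} L.-P. Teo, \emph{A different expression of the Weil-Petersson potential on the quasi-Fuchsian deformation space}, arXiv preprint, 2005.
\end{thebibliography}
\end{document}
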